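\documentclass[twoside,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,hyperref}

\numberwithin{equation}{section}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{MainTheorem}{Theorem}
\renewcommand{\theMainTheorem}{\Alph{MainTheorem}}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Si}{{\mathfrak S}}
\newcommand{\AAA}{{\mathfrak A}}
\newcommand{\rank}{{\mathfrak r}}
\newcommand{\level}{{\mathfrak l}}
\newcommand{\Parp}{{\mathscr P}_p}
\newcommand{\sgn}{\mathtt{sign}}
\newcommand{\triv}{\mathtt{triv}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Short proofs for level, rank and tensor growth]{{\bf Short proofs of the theorems on level, rank, and tensor growth for symmetric groups}}
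\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kleshchev, Larsen and Tiep expressed the rank of an irreducible modular representation of $\Si_n$ through its level, extended the Murnaghan--Littlewood theorem to positive characteristic, and obtained dimension bounds and growth estimates for tensor products. We give short proofs of these theorems from the basic properties of Specht modules and the ordinary Pieri rule. Modular branching rules, Hecke algebras, Schur--Weyl duality and tilting modules are not needed. The method also sharpens the dimension bound, and it gives tensor growth in every characteristic in the exponential range that they reached in characteristic zero.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The purpose of this paper is to give elementary proofs of the four main theorems of Kleshchev, Larsen and Tiep \cite{KLT} on representations of the symmetric group $\Si_n$.

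Fix an algebraically closed field $\F$ of characteristic $p\geq 0$. (Every field is a splitting field for $\Si_n$, so nothing is lost by working over the algebraic closure.) To a partition $\la$ of $n$ one attaches its \emph{level} and the partition that remains when its first row is deleted:
$$
\level(\la):=n-\la_1,\qquad \bar\la:=(\la_2,\la_3,\dots).
$$
If $\la$ is $p$-regular, $D^\la$ is the corresponding irreducible $\F\Si_n$-module.

For $p\neq2$, the \emph{$2$-rank} $\rank_2(V)$ of an $\F\Si_n$-module $V$ is the maximal number of disjoint transpositions having a common eigenvector in $V$ with eigenvalue $-1$. For $p\neq 3$, the \emph{$3$-rank} $\rank_3(V)$ is the maximal number of disjoint $3$-cycles having a common eigenvector in $V$ with eigenvalue $\zeta$, a fixed primitive cube root of unity. The first theorem is \cite[Theorem~1]{KLT}.

\begin{MainTheorem}\label{TA}
For every $p$-regular partition $\la$ of $n$:
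\begin{enumerate}
\item[{\rm (i)}] $\rank_2(D^\la)=\min\{\level(\la),\lfloor n/2\rfloor\}$ when $p\neq 2$;
\item[{\rm (ii)}] $\rank_3(D^\la)=\min\{\level(\la),\lfloor n/3\rfloor\}$ when $p=2$.
\end{enumerate}
\end{MainTheorem}

In \cite{KLT} this is proved by induction on $n$, through a case analysis of normal nodes based on Kleshchev's branching rules and on the irreducible modules of small degenerate affine Hecke algebras. We work with a single vector of $D^\la$ instead. For (i) we start with a polytabloid and move letters out of its long columns one at a time. For (ii) we show that an eigenvector for a maximal family of $3$-cycles produces a generator satisfying a three-term relation, which bounds the level.

The second theorem is \cite[Theorem~2]{KLT}. For $p=0$ it is due to Murnaghan \cite{Mu} and Littlewood \cite{Li}.

\begin{MainTheorem}\label{TB}
If $\la,\mu,\nu$ are $p$-regular partitions of $n$ with respective levels $l$, $m$ and $l+m$, then
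$$
[D^\la\otimes D^\mu:D^\nu]=[\Ind_{\Si_l\times\Si_m}^{\Si_{l+m}}(D^{\bar\la}\boxtimes D^{\bar\mu}):D^{\bar\nu}].
$$
\end{MainTheorem}

The proof in \cite{KLT} converts both sides into multiplicities of tilting modules for general linear groups. Ours rests on Proposition~\ref{PRow}: up to composition factors of smaller level, $D^\la$ is induced from $\triv\boxtimes D^{\bar\la}$. That proposition is a reformulation of James's row removal theorem for decomposition numbers \cite{JRow}, and we prove it directly by taking an orthogonal complement. The induced modules in question are familiar from the work of Church, Ellenberg and Farb on FI-modules, see in particular \cite[\S3.4]{CEF} for their use with the Pieri rule in characteristic zero. The filtration by level in positive characteristic appears in \cite[\S2.2]{GHS}, see also \cite{Ha}. The eta correspondence of Gurevich and Howe \cite{GH} is an analogue of the proposition for finite classical groups.

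The same proposition determines the dimension of $D^\la$ rather closely:

\begin{MainTheorem}\label{TC}
Put $q:=2$ if $p\neq2$ and $q:=3$ if $p=2$. For every $p$-regular partition $\la$ of $n$ with level $l$,
$$
(q-1)^l\binom{\lfloor n/q\rfloor}{l}\dim D^{\bar\la}\ \leq\ \dim D^\la\ \leq\ \binom nl\dim D^{\bar\la}.
$$
\end{MainTheorem}

Without the factor $\dim D^{\bar\la}$, the lower bound is \cite[Theorem~3]{KLT}, and the idea of counting eigenspaces for disjoint $q$-cycles is taken from there. The extra factor is present in James's asymptotic formula \cite{JDim} for fixed $\bar\la$ and $n\to\infty$; see \cite{KMT} for other explicit bounds.

This factor is what makes the application to growth short. As in \cite{LST,KLT}, the \emph{Plancherel measure} $|V|$ of a module $V$ is the sum of $(\dim L)^2$ over the isomorphism classes $L$ of its composition factors.

\begin{MainTheorem}\label{TD}
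For every $0<\eps<1$ there are $\delta>0$ and $N$, independent of $p$, with the following property. Let $n\geq N$, let $G$ be $\Si_n$ or the alternating group $\AAA_n$, and let $V,W$ be $\F G$-modules with $|V|,|W|<(1+\delta)^n$. Then, unless $|V|=|W|=2$,
$$
|V\otimes W|\geq\big(|V|\,|W|\big)^{1-\eps}.
$$
\end{MainTheorem}

For $p=0$ this is part (i) of \cite[Theorem~4]{KLT}. It also implies parts (ii) and (iii) of that theorem, which allow $p>0$ and give the exponent $\frac12+\frac\eps6$ for $|V|,|W|<2^{n^{2/3-\eps}}$ and the exponent $1-\eps$ for $|V|,|W|<2^{n^{\eps/2}}$. The degenerate case $|V|=|W|=2$ has to be excluded from the statements in \cite{KLT} as well: for $p\neq 2$ the $\F\Si_n$-module $V=\triv\oplus\sgn$ has $|V\otimes V|=|V|=2$.

Theorems~\ref{TA} and~\ref{TC} are proved in Section~\ref{SRank}, Theorem~\ref{TB} in Section~\ref{SML}, and Theorem~\ref{TD} in Section~\ref{SGrowth}. The only results about symmetric groups that we quote are the textbook facts in Lemma~\ref{LFacts}.

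\section{Preliminaries}

\subsection{Notation}
Modules are finite-dimensional, $n\geq 1$, and $\Parp(n)$ is the set of $p$-regular partitions of $n$ (all partitions if $p=0$). The elements of $\{1,\dots,n\}$ are called \emph{letters}, and $\Sym(A)\leq\Si_n$ is the symmetric group on a set $A$ of letters. The \emph{level} $\level(V)$ of an $\F\Si_n$-module $V$ is the largest $\level(\la)$ with $[V:D^\la]\neq0$; the zero module has level $-\infty$. For an $\F\Si_l$-module $X$ and an $\F\Si_m$-module $Y$ we write
$$
X\circ Y:=\Ind_{\Si_l\times\Si_m}^{\Si_{l+m}}(X\boxtimes Y).
$$

If $\pi$ is a set partition of the letters, let $\kappa_\pi:=\sum\sgn(g)g$, the sum being over all $g\in\Si_n$ that preserve each block of $\pi$. Decomposing into cosets shows that
\begin{equation}\label{ERefine}
\kappa_\pi\in\F\Si_n\,\kappa_{\pi'}\quad\text{whenever $\pi'$ refines $\pi$.}
\end{equation}
A letter forming a block by itself is a \emph{singleton} of $\pi$.

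\subsection{Specht modules}
We follow \cite{JBook}. The permutation module $M^\la$ carries the invariant bilinear form $\langle\,,\rangle$ for which the $\la$-tabloids $\{t\}$ are orthonormal. For a $\la$-tableau $t$, let $\kappa_t:=\kappa_\pi$, where the blocks of $\pi$ are the columns of $t$. The Specht module $S^\la\subseteq M^\la$ is generated by any one polytabloid $e_t:=\kappa_t\{t\}$. For every partition $\la$ put $D^\la:=S^\la/\rad S^\la$, where $\rad$ means the radical of the form.

\begin{Lemma}\label{LFacts}{\rm \cite[\S\S4, 11, 12, 16]{JBook}}
\begin{enumerate}
\item[{\rm (i)}] $D^\la\neq0$ if and only if $\la$ is $p$-regular. The $D^\la$ with $\la\in\Parp(n)$ are self-dual and form a complete set of non-isomorphic irreducible $\F\Si_n$-modules.
\item[{\rm (ii)}] If $[S^\la:D^\mu]\neq0$ then $\mu$ dominates $\la$. In particular, $\level(S^\la)\leq\level(\la)$.
\item[{\rm (iii)}] $\kappa_tu=\langle u,e_t\rangle e_t$ for all $u\in M^\la$.
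\item[{\rm (iv)}] {\rm (Pieri rule)} If $\tau$ is a partition of $l\leq n$, then in the Grothendieck group $[\triv_{\Si_{n-l}}\circ S^\tau]=\sum_\nu[S^\nu]$, where $\nu$ runs over the partitions obtained from $\tau$ by adding $n-l$ nodes in distinct columns.
\end{enumerate}
\end{Lemma}

Part (iv) is an identity of ordinary characters, reduced modulo $p$. If $\la\in\Parp(n)$, the generator $e_t$ does not lie in $\rad S^\la$, so (iii) gives
\begin{equation}\label{EKappa}
\kappa_tD^\la\neq0.
\end{equation}

\subsection{Adding a first row}
For $0\leq l\leq n$ and an $\F\Si_l$-module $X$, set
\begin{equation}\label{EI}
I(X):=\triv_{\Si_{n-l}}\circ X=\bigoplus_{|A|=l}X_A.
\end{equation}
Here $A$ runs over sets of letters, $gX_A=X_{gA}$, the group $\Sym(A)$ acts on $X_A$ as $\Si_l$ does on $X$, and the permutations fixing $A$ pointwise act trivially on $X_A$. These properties characterize $I(X)$, and the functor $I$ is exact.

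\begin{Proposition}\label{PRow}
We have $\level(I(X))\leq l$, and
$[I(X):D^\la]=[X:D^{\bar\la}]$
for every $\la\in\Parp(n)$ of level $l$.
\end{Proposition}

\begin{proof}
We may take $X=D^\tau$ with $\tau\in\Parp(l)$. Put $\al:=(n-l,\tau_1,\tau_2,\dots)$, and let $D^\al:=0$ if $\al$ is not a partition. We must show that $U:=I(D^\tau)$ has a filtration with one factor $D^\al$ and all other factors of level less than $l$.

Each $\nu$ in the Pieri rule has at least $n-l$ columns. It has exactly $n-l$ only if a node was added to every column, that is, if $\nu=\al$. So if $\al$ is not a partition, then $I(S^\tau)$ and its quotient $U$ have level less than $l$, by Lemma~\ref{LFacts}(ii).

Let $\al$ be a partition. Sorting tabloids by the set $A$ of letters below the first row identifies $M^\al$ with $I(M^\tau)$, the summands in \eqref{EI} being orthogonal. If $\bar t$ is the part of an $\al$-tableau $t$ below the first row, then $\kappa_{\bar t}\{t\}$ is a polytabloid in one of these summands. Hence $S^\al\subseteq I(S^\tau)$ by \eqref{ERefine}, and $\level(I(S^\tau)/S^\al)<l$ by the previous paragraph.

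The radical of the form on $I(S^\tau)$ is $I(\rad S^\tau)$, so $U$ inherits a non-degenerate invariant form. Let $S$ be the image of $S^\al$ in $U$, and consider
$$
0\subseteq S\cap S^\perp\subseteq S\subseteq U.
$$
We know that $U/S$ has level less than $l$. Since irreducible modules are self-dual, so does $S^\perp\cong(U/S)^*$. Finally, the surjection $S^\al\to S$ preserves the forms, so $S/(S\cap S^\perp)\cong D^\al$.
\end{proof}

\section{Rank, level, and dimension}\label{SRank}

In this section $\la\in\Parp(n)$, $l:=\level(\la)$ and $D:=D^\la$.

\subsection{An upper bound for the rank}

\begin{Lemma}\label{LUpper}
If $g_0,\dots,g_l\in\Si_n$ are disjoint cycles, then $(1-g_0)\cdots(1-g_l)D=0$.
\end{Lemma}

\begin{proof}
A $\la$-tabloid has only $l$ letters below its first row, so it is fixed by some $g_i$. As the factors commute, their product kills $M^\la$, and hence its subquotient $D$.
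\end{proof}

This gives the inequality ``$\leq$'' in both parts of Theorem~\ref{TA}.

\subsection{Proof of Theorem~\ref{TA}(i)}
Let $p\neq2$ and $r:=\min\{l,\lfloor n/2\rfloor\}$. Call a set partition $\pi$ \emph{admissible} if some non-zero $v\in D$ satisfies $(i,j)v=-v$ for all $i\neq j$ lying in a common block. The image of $e_t$ shows that the $n-l$ columns of $t$ form an admissible partition. Splitting blocks, we obtain an admissible partition with exactly $n-r$ blocks. Among all these choose one, $\pi$, with the fewest singletons, and let $v$ be a corresponding vector.

Suppose that a block $A$ has at least three letters. Since there are $n-r\geq n/2$ blocks, there is a singleton $j$. The transpositions $(i,j)$ with $i\in A$ generate a group containing $\Sym(A)$, which does not fix $v$. So $v-(i,j)v\neq0$ for some $i\in A$. This vector shows that $\pi$ stays admissible when $A$ and $\{j\}$ are replaced by $A\setminus\{i\}$ and $\{i,j\}$. The new partition has fewer singletons, a contradiction.

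Thus the $n-r$ blocks have size at most $2$, so exactly $r$ of them are pairs, and $\rank_2(D)\geq r$. \qed

\subsection{Proof of Theorem~\ref{TA}(ii)}
Let $p=2$ and $s:=\rank_3(D)$. We may assume that $n\geq3s+3$, and have to prove that $l\leq s$. Disjoint $3$-cycles are simultaneously diagonalizable, and inverting a $3$-cycle interchanges its eigenvalues $\zeta$ and $\zeta^{-1}$. Hence
\begin{equation}\label{EMax}
(1+\si_0)\cdots(1+\si_s)D=0\quad\text{for all disjoint $3$-cycles $\si_0,\dots,\si_s$.}
\end{equation}

\begin{Lemma}\label{LVector}
Let $\si_i=(a_i,b_i,c_i)$, $1\leq i\leq s$, be disjoint $3$-cycles. There is a non-zero $v\in D$ which is killed by each $1+\si_i+\si_i^2$ and fixed by every permutation that preserves each pair $\{a_i,b_i\}$.
\end{Lemma}

\begin{proof}
Let $R$ be the set of the $n-3s\geq3$ remaining letters. The group $\Sym(R)$ acts on the non-zero common $\zeta$-eigenspace of the $\si_i$, and its $3$-cycles act trivially by \eqref{EMax}. So it acts through a group of order $2$, and fixes a vector $u\neq0$ there. Put
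$$
v:=\prod_{i=1}^s\big(1+(a_i,b_i)\big)\,u.
$$
This is a sum of $2^s$ common eigenvectors of the $\si_i$, one for each tuple of eigenvalues $(\zeta^{\pm1},\dots,\zeta^{\pm1})$. So $v\neq0$ and $(1+\si_i+\si_i^2)v=0$. Also $v$ is fixed by $\Sym(R)$ and by each $(a_i,b_i)$. It remains to show, for each $i$, that $v$ is fixed by $(c_i,x)$ for some $x\in R$.

Rename $a_i,b_i,c_i$ as $1,2,3$, and three letters of $R$ as $4,5,6$. The common kernel of the $1+\si_j+\si_j^2$ with $j\neq i$ contains $\F\Si_6v$, and the corresponding $1+\si_j$ act invertibly on this kernel. So \eqref{EMax} gives
\begin{equation}\label{ESix}
\big(1+(1,2,6)\big)\big(1+(3,4,5)\big)v=0.
\end{equation}
For $g\in\Si_6$, the vector $gv$ depends only on $\{a,b\}=g\{1,2\}$ and $c=g(3)$. Denoting it by $v_{ab}^c$, we have
\begin{equation}\label{EThree}
v_{ab}^c+v_{bc}^a+v_{ca}^b=0.
\end{equation}
By \eqref{ESix}, $v_{12}^3+v_{12}^4$ is fixed by $(1,2,6)$. It is also fixed by $(1,2)$ and $(5,6)$, hence by $\Sym\{1,2,5,6\}$. Therefore
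$
w_{xy}:=v_{ab}^x+v_{ab}^y
$
does not depend on the choice of $a,b\notin\{x,y\}$, and in particular $w_{12}+w_{13}+w_{23}=0$. Summing \eqref{EThree} over the four triples in $\{1,2,3,4\}$ gives $\sum_{1\leq x<y\leq4}w_{xy}=0$, so that
$$
w_{14}+w_{24}+w_{34}=0.
$$
By symmetry, any three of the five vectors $w_{x4}$ have sum zero. So these five vectors are equal, and thus zero. The equation $w_{34}=0$ says that $(3,4)v=v$.
\end{proof}

By the lemma, a translate $gv$ with $g\in\Si_n$ depends only on the sequence of disjoint pairs $P_i=g\{a_i,b_i\}$. We denote it by the \emph{symbol} $[P_1,\dots,P_s]$, and say that the letters outside these pairs are \emph{unused}. The symbols span $D$, and for any unused letter $x$ we have
\begin{equation}\label{EExchange}
[\dots,\{a,b\},\dots]=[\dots,\{a,x\},\dots]+[\dots,\{b,x\},\dots].
\end{equation}

Suppose that $l>s$. Refine the $n-l$ columns of a $\la$-tableau to a set partition $\pi$ with exactly $n-s-1$ blocks. Then $\kappa_\pi D\neq0$ by \eqref{ERefine} and \eqref{EKappa}. Among the symbols not killed by $\kappa_\pi$, choose one that uses the most singletons of $\pi$.

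This symbol is killed by $1+(x,y)$ for any two unused letters $x,y$. So, by \eqref{ERefine}, its $n-2s\geq s+3$ unused letters lie in distinct blocks. At most $s+1$ blocks have more than one letter, so some unused letter $x$ is a singleton. Now each pair $P_i$ contains a singleton, since otherwise one of the two symbols on the right of \eqref{EExchange} would contradict our choice. These $s$ singletons and the $n-2s$ unused letters lie in $n-s$ distinct blocks of $\pi$, which is one too many. \qed

\subsection{Proof of Theorem~\ref{TC}}\label{SSDim}
By Proposition~\ref{PRow}, the composition factors of $I(X)$ for $X:=D^{\bar\la}$ are $D$, once, and modules of level less than $l$. This gives the upper bound.

Put $h:=\lfloor n/q\rfloor$, and let $E$ be the group generated by disjoint $q$-cycles $g_1,\dots,g_h$. It acts diagonalizably on every module. The \emph{type} of a linear character $\chi$ of $E$ is the number of $i$ with $\chi(g_i)\neq1$. By Lemma~\ref{LUpper}, a character of type $l$ does not occur in an irreducible module of level less than $l$. So it has the same multiplicity in $D$ as in $I(X)$.

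There are $(q-1)^l\binom hl$ characters $\chi$ of type $l$. Given one, consider the $q^l$ summands $X_A$ of $I(X)$ for which $A$ has one letter from each cycle $g_i$ with $\chi(g_i)\neq1$. The group generated by these $l$ cycles permutes these summands regularly, and the other $g_i$ act trivially on them. So $\chi$ occurs at least $\dim X$ times, which gives the lower bound. \qed

\section{The Murnaghan--Littlewood theorem in arbitrary characteristic}\label{SML}

\begin{proof}[Proof of Theorem~\ref{TB}]
First let $l,m\leq n$ be arbitrary, let $X$ be an $\F\Si_l$-module and let $Y$ be an $\F\Si_m$-module. Grouping the summands $X_A\otimes Y_B$ according to the set $A\cup B$ gives
\begin{equation}\label{EMackey}
I(X)\otimes I(Y)\cong\bigoplus_{k\leq\min\{l+m,\,n\}}I(Z_k),
\end{equation}
where $Z_k$ is the $\F\Si_k$-module $\bigoplus_{A\cup B=\{1,\dots,k\}}X_A\otimes Y_B$. For $k=l+m$ the sets $A,B$ are disjoint, and $Z_{l+m}\cong X\circ Y$.

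By Proposition~\ref{PRow}, $I(Z_k)$ has level at most $k$, and every irreducible module of level $l$ is a composition factor of some such $I(X)$. So \eqref{EMackey} shows that
$$
\level(V\otimes W)\leq\level(V)+\level(W)
$$
for all $\F\Si_n$-modules $V,W$.

Now take $X=D^{\bar\la}$ and $Y=D^{\bar\mu}$. Then $I(X)$ and $I(Y)$ differ from $D^\la$ and $D^\mu$ only by composition factors of smaller level. By the last inequality, these contribute nothing of level $l+m$ to the tensor product. Hence, by \eqref{EMackey} and Proposition~\ref{PRow},
\[
[D^\la\otimes D^\mu:D^\nu]=[I(X)\otimes I(Y):D^\nu]=[I(X\circ Y):D^\nu]=[X\circ Y:D^{\bar\nu}].\qedhere
\]
\end{proof}

\section{Growth of tensor products for symmetric and alternating groups}\label{SGrowth}

We keep the notation $q,h,E,g_i$ of \S\ref{SSDim}.

\subsection{Irreducible modules of small dimension}
Let $D$ be an irreducible $\F\Si_n$-module, $X\subseteq D$ an irreducible $\F\AAA_n$-submodule, and $\theta$ a transposition. Since $X+\theta X$ and $X\cap\theta X$ are $\Si_n$-stable,
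\begin{equation}\label{EClifford}
D=X\quad\text{or}\quad D=X\oplus\theta X.
\end{equation}
The next lemma takes the place of the results from \cite[\S5]{GLT} and \cite[\S4]{KST} that are quoted in \cite{KLT}.

\begin{Lemma}\label{LSmall}
Let $k$ be an integer with $1\leq k<h/2$, and suppose that $\dim D<2^k$. Then $D$ or $D\otimes\sgn$ has level less than $k$, and $D$ is irreducible over $\AAA_n$.
\end{Lemma}

\begin{proof}
The characters of $E$ of type $j$ are conjugate under the normalizer of $E$. So if type $j$ occurs in $D$, then $\dim D\geq(q-1)^j\binom hj$. The largest type that occurs is $\rank_q(D)$.

\smallskip
{\em Case 1:} $p\neq2$. For $k\leq j\leq h-k$ we have $\binom hj\geq\binom hk\geq2^k$, so these types do not occur. They include $k$ and $k+1$. A transposition commutes with all but at most two of the $g_i$, so it maps an eigenspace of type $j$ into a sum of eigenspaces of types at most $j+2$. Thus the eigenspaces of type less than $k$ span a submodule, and the types in $D$ are either all less than $k$ or all greater than $h-k$. Tensoring with $\sgn$ interchanges these two possibilities. The first claim now follows from Theorem~\ref{TA}(i). Also $D\not\cong D\otimes\sgn$, so $D$ is not induced from $\AAA_n$, and $D=X$ in \eqref{EClifford}.

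\smallskip
{\em Case 2:} $p=2$. No type $j\geq k$ occurs, so $l:=\level(D)=\rank_3(D)<k$ by Theorem~\ref{TA}(ii). Let $z:=(1-g_1)\cdots(1-g_l)\in\F\AAA_n$, and take $\theta$ disjoint from $g_1,\dots,g_l$. Since $0\neq zD=zX+\theta zX$, we have $zX\neq0$. By Lemma~\ref{LUpper}, $\theta$ fixes $zX\subseteq X$ pointwise. So $X\cap\theta X\neq0$, and again $D=X$.
\end{proof}

\subsection{Proof of Theorem~\ref{TD}}
As in the characteristic zero argument of \cite{KLT}, we apply Theorem~\ref{TB} to composition factors of maximal dimension. Put
$$
C:=2^{6/\eps},\qquad 1+\delta:=2^{1/(8C)},\qquad N:=32C,\qquad k:=\lfloor n/(8C)\rfloor.
$$
For $n\geq N$ we have $h-2k\geq n/4$ and $h\geq Ck$, and every composition factor of $V$ or $W$ has dimension less than $2^{n/(16C)}\leq2^{k-1}$. We may assume that $V,W\neq0$.

Every irreducible $\F\AAA_n$-module lies in an irreducible $\F\Si_n$-module, which by \eqref{EClifford} has at most twice its dimension. So by Lemma~\ref{LSmall}, each composition factor of $V$ or $W$ is the restriction to $G$ of $D^\la$ or $D^\la\otimes\sgn$ for some $\la$ of level less than $k$. We fix such a $\la$ and call it the \emph{label} of the factor.

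Let $d_V$ be the largest dimension of a composition factor of $V$, and let $a_V$ be the largest level of a label of one. At most $2^{a_V}$ partitions of $n$ have level at most $a_V$, so $|V|\leq2^{a_V+1}d_V^2$. For $1\leq l<k$ we have $\binom hl\geq(h/l)^l\geq C^l$, so $d_V\geq C^{a_V}$ by Theorem~\ref{TC}. The same holds for $W$. Put $a:=a_V+a_W$ and $d:=d_Vd_W$.

If $a=0$, all composition factors are one-dimensional and, by hypothesis, $|V|=1$ or $|W|=1$. Then $|V\otimes W|=|V|\,|W|$. So let $a\geq1$, in which case
\begin{equation}\label{EMeasure}
C^{2a}\leq d^2\leq|V|\,|W|\leq 8^ad^2.
\end{equation}

Let $\la$ and $\mu$, of levels $l$ and $m$, label factors of $V$ and $W$ of dimensions $d_V$ and $d_W$. Put $b:=l+m$, so that $b\leq a<2k$. Let $D^\tau$ be any irreducible quotient of $D^{\bar\la}\circ D^{\bar\mu}$. By Frobenius reciprocity it contains the irreducible module $D^{\bar\la}\boxtimes D^{\bar\mu}$, so
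$$
\dim D^\tau\geq\dim D^{\bar\la}\,\dim D^{\bar\mu}.
$$
Since $n-b>b$, the partition $\nu:=(n-b,\tau_1,\tau_2,\dots)$ is $p$-regular, and $D^\nu$ is a composition factor of $D^\la\otimes D^\mu$ by Theorem~\ref{TB}. Using Theorem~\ref{TC} and $\binom nl\binom nm\leq\binom{2n}b$, we get
$$
\frac{\dim D^\nu}{d}\geq\frac{\binom hb}{\binom nl\binom nm}\geq\frac{\binom hb}{\binom{2n}b}\geq\Big(\frac{h-b}{2n}\Big)^b\geq8^{-a}.
$$
In view of \eqref{EClifford}, $V\otimes W$ therefore has a composition factor of dimension at least $8^{-a}d/2\geq16^{-a}d$. Finally, \eqref{EMeasure} and $C^{2\eps}=2^{12}$ give
$$
|V\otimes W|\geq2^{-8a}d^2\geq2^{-11a}|V|\,|W|\geq\big(|V|\,|W|\big)^{1-\eps},
$$
as claimed. \qed

\end{document}
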